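# Dynamical stability of higher dimensional dilaton black holes in the presence of exponential nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear perturbations of the $n$-dimensional dilaton black holes of Sheykhi and Kazemi, which are supported by exponential nonlinear electrodynamics and two Liouville potentials. We decouple the equations for all multipoles and reduce the gravito-electromagnetic sector to a symmetric system for two functions. For dilaton coupling $0<\alpha<1$ and $\Lambda\le0$, we prove that no non-spherical mode grows if the horizon field obeys an explicit bound. Every black hole with a single non-degenerate horizon obeys this bound, and the constant in it is optimal. The spherical mode introduces a critical coupling: for $\Lambda=0$, a black hole obeying the bound is mode stable if and only if $\alpha^2\ge(11-n)/9$. For $\alpha>1$ or $\Lambda>0$, every static region between two non-degenerate horizons is unstable. We also derive the number of horizons and the first law of thermodynamics analytically.

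## I. Introduction

String theory and the gauge/gravity correspondence motivate the study of black holes in more than four dimensions. They also suggest two changes to Einstein–Maxwell theory, namely a dilaton and a nonlinear Lagrangian for the gauge field. Many exact solutions with these ingredients are known. Such a solution can describe an equilibrium state only if small perturbations of it do not grow.

Dilaton black holes with Liouville potentials, which are neither asymptotically flat nor (A)dS, were found in [1] and extended to Born–Infeld electrodynamics in [2]. The exponential Lagrangian [3] was coupled to the dilaton in four dimensions in [4], and in all dimensions $n\geq4$ by Sheykhi and Kazemi [5]. They constructed the exponential nonlinear dilaton (ENd) black holes, read off the horizon structure from plots, checked the first law numerically, and left stability open. Later work treated the phase transitions of these solutions [6]. Recently the construction and its thermodynamics were extended to power series Lagrangians [7].

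To our knowledge, the dynamical stability of the ENd black holes has not been analyzed. In four dimensions, stability conditions are known for nonlinear electrodynamics without a scalar [8] and with one [9], and a different Born–Infeld–dilaton family is radially stable [10]. In higher dimensions, master equations are known for a linear Maxwell field [11,12]. The scalar-type sector is difficult even there, and the analysis of Kodama and Ishibashi did not settle it for charged black holes in general dimension [11,13]. Gibbons and Hartnoll [14] found a tensor instability of vacuum black holes whose horizon is a product of Einstein manifolds. Our spherical instability is the same mechanism in another guise.

In this paper we treat all perturbations of the ENd black holes. Let $q>0$ and let $r_+$ be a non-degenerate outer horizon. In the notation of [5], recalled below, the relevant bound is

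$$
\frac{4\beta q\sqrt{L_W(\eta_+)}}{(r_+R_+)^{n-2}}\;\le\;\frac{(n-2)(n-3)}{(\alpha^2+n-3)\,r_+^2R_+^4}-\frac{2\Lambda(1-\alpha^2)}{n-1-\alpha^2}. \tag{1}
$$

We prove four statements. In the first three, $0<\alpha<1$ and $\Lambda\le0$.

**(A)** If (1) holds, there is no growing mode with multipole number $\ell\ge1$. Every black hole with only one horizon satisfies (1).

**(B)** The bound is optimal. For every $n,\alpha,\beta,\Lambda,b$, statement (A) becomes false if the right hand side of (1) is multiplied by any number larger than one.

**(C)** If (1) holds and $\alpha^2\ge(11-n)/9$, there is no growing spherical mode either. If $\alpha^2<(11-n)/9$, every black hole with $\Lambda=0$ has infinitely many growing spherical modes. In this range of $\alpha$ and for $\Lambda<0$, small black holes are unstable, while large ones obeying (1) are stable.

**(D)** If $\alpha>1$ or $\Lambda>0$, every static region between two non-degenerate horizons has a growing spherical mode.

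This paper is organized as follows. Section II gives the field equations in a convenient form. Sections III and IV describe the solutions and their thermodynamics. In section V we derive the perturbation equations, and in section VI we prove (A)–(D). We conclude in section VII.

## II. Basic field equations

We write $k=n-2$ and consider the action

$$
S=\frac1{16\pi}\int d^nx\sqrt{-g}\left[\mathcal R-\frac4k(\nabla\Phi)^2-V(\Phi)+4\beta^2e^{4\alpha\Phi/k}\mathcal L(Y)\right],\qquad Y=\frac{e^{-8\alpha\Phi/k}F^2}{4\beta^2}, \tag{2}
$$

with the potential of [5],

$$
V=2\Lambda_0e^{4\Phi/(\alpha k)}+2\Lambda e^{4\alpha\Phi/k},\qquad \Lambda_0=\frac{k(k-1)\alpha^2}{2b^2(\alpha^2-1)}. \tag{3}
$$

As in [5], $\alpha>0$ and $\alpha^2\ne1,\,n-1$. For an electric field we put $Y=-E^2/2\beta^2$ and define

$$
D=-\mathcal L'(Y)E,\qquad \varepsilon=4\int_0^DE\,dD,\qquad w=\frac{d\ln E}{d\ln D}. \tag{4}
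$$

Most of our argument uses only that $E(D)$ is smooth, that $E=D+O(D^3)$, and that $w>0$. In particular $0<\varepsilon<4ED$. For the exponential theory, $\mathcal L=e^{-Y}-1$. With $W=E^2/\beta^2=L_W(D^2/\beta^2)$, where $L_W$ is the Lambert function, we have

$$
D=Ee^{W/2},\qquad 4ED-\varepsilon=4\beta^2(e^{W/2}-1),\qquad w=\frac1{1+W}. \tag{5}
$$

For $0<\alpha<1$ we use generalized dimensional reduction, a known device for linear Maxwell fields [15,16]. Define

$$
d=\frac{k\alpha^2}{1-\alpha^2},\qquad N=k+d=\frac{n-2}{1-\alpha^2}>2,\qquad \bar g=e^{4\alpha\Phi/k}g,\qquad \xi=-\frac{2\alpha\Phi}d .
$$

Up to a boundary term, the Lagrangian density in (2) becomes

$$
\sqrt{-\bar g}\,e^{d\xi}\left[\bar{\mathcal R}+d(d-1)(\bar\nabla\xi)^2+\frac{d(k-1)}{b^2}e^{-2\xi}-2\Lambda+4\beta^2\mathcal L\Big(\frac{\bar F^2}{4\beta^2}\Big)\right]. \tag{6}
$$

For integer $d\geq2$, this is Einstein gravity with nonlinear electrodynamics and no dilaton in $N+2$ dimensions. It is consistently truncated to metrics $\hat g=\bar g+e^{2\xi}g_{S^d}$, where $S^d$ has Ricci curvature $(k-1)/b^2$. For a purely electric field the equations are

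$$
G_{AB}=-\left(\Lambda+\tfrac12\varepsilon\right)\hat g_{AB}+2ED\,\Pi_{AB},\qquad dF=0,\qquad d\mathcal D=0. \tag{7}
$$

Here $\mathcal D=*(DF/E)$, and $\Pi$ is the projector orthogonal to the plane of $F$.

We may compute as if $d$ were an integer. After division by $e^{d\xi}$, the field equations of (6) are polynomial in $d$. Every formula that we take from (7) is a local identity for these equations or their linearization. In it the fields and their derivatives enter as variables, and $d$ enters rationally. Such an identity holds for all $d>0$ once it holds for all integers $d\ge2$. All inequalities will be proved directly for real $N$.

## III. Higher dimensional dilaton black holes

The solutions of [5] have the form

$$
ds^2=-f\,dt^2+\frac{dr^2}f+r^2R^2d\Omega_k^2,\qquad R=e^{2\alpha\Phi/k}=\Big(\frac br\Big)^{\gamma/2},\qquad D=\frac q{(rR)^k}, \tag{8}
$$

where $\gamma=2\alpha^2/(1+\alpha^2)$ and $F_{tr}=R^2E$. The quantity $\eta$ in (1) is $D^2/\beta^2$.

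We now take $0<\alpha<1$ and $\Lambda\le0$, and set

$$
\kappa^2=\frac{N-1}{k-1},\quad c=(1-\gamma)\kappa,\quad \rho=\kappa rR^2,\quad \tau=\frac tc,\quad h=c^2R^2f,\quad \lambda=-\frac{2\Lambda}{N(N+1)} .
$$

Then $D\propto\rho^{-N}$, and the lifted metric is

$$
\hat g=-h\,d\tau^2+\frac{d\rho^2}h+\rho^2\Sigma. \tag{9}
$$

Here $\Sigma$ is the product metric on $S^k\times S^d$ with Ricci tensor $(N-1)\Sigma$, in which $S^k$ has radius $1/\kappa$.

A dot will denote $\rho\,d/d\rho$, and we write $p=\dot h$. Equations (7) reduce to

$$
p+(N-1)h=N-1+(N+1)\lambda\rho^2-\rho^2\varepsilon/N, \tag{10}
$$

whose solution is

$$
h=1+\lambda\rho^2-x,\qquad \rho^{N-1}x=\mu(\rho)=\mu_\infty-\frac1N\int_\rho^\infty\rho^N\varepsilon\,d\rho . \tag{11}
$$

This is the metric function of [5], with $\mu_\infty=c^2(\kappa b)^{N-1}b^{1-k+k\gamma/2}m$. With $\sigma=4\rho^2ED$ we also have

$$
\dot\sigma=-(Nw+N-2)\sigma,\qquad \dot p=\sigma-(N-3)p+2(N-1)(h-1). \tag{12}
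$$

### Physical properties of the solutions

Consider the exponential theory. The function $\rho^2\varepsilon$ decreases from $\infty$ to $0$, because $(\rho^2\varepsilon)^{\textstyle\cdot}=2\rho^2\varepsilon-N\sigma<0$. The right hand side of (10) therefore changes sign exactly once, so $\rho^{N-1}h$ first decreases and then increases to infinity.

Its value at the origin is $-\mu(0)$, which is finite since $E$ grows only as $\sqrt{\ln(1/\rho)}$. There are two cases:

- If $\mu(0)\ge0$, that is, if the mass is at least the electrostatic self-energy, there is exactly one horizon and it is non-degenerate.
- If $\mu(0)<0$, there are two horizons, one degenerate horizon, or none.

The stability analysis will involve the functions

$$
\Delta=x-\frac\sigma N,\qquad \Delta_0=x-\frac{\rho^2\varepsilon}N=p-2\lambda\rho^2-(N-2)x,\qquad \Delta_0\geq\Delta . \tag{13}
$$

Since $x(\rho_+)=1+\lambda\rho_+^2$, the bound (1) is precisely the condition $\Delta(\rho_+)\ge0$.

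From (5), (11) and (12) we find

$$
N(\rho^{N-1}\Delta)^{\textstyle\cdot}=\rho^{N-1}(\rho^2\varepsilon-\sigma+Nw\sigma)=4\beta^2\rho^{N+1}e^{W/2}\left[\frac{NW}{1+W}-\big(1-e^{-W/2}\big)\right].
$$

The bracket is positive, because $(1+W)(1-e^{-W/2})\le\frac32W$. Hence (1) implies

$$
\Delta\ge0\qquad\text{for all }\rho\ge\rho_+ . \tag{14}
$$

Moreover $\rho^{N-1}\Delta\to\mu(0)$ as $\rho\to0$. Thus **every black hole with a single non-degenerate horizon satisfies (1)**.

## IV. Thermodynamics of dilaton black holes

Let $\omega_k$ be the volume of the unit $k$-sphere. In our variables the mass, entropy, temperature, charge and potential of [5] are

$$
M=\frac{N\omega_kb^k\mu_\infty}{16\pi c(\kappa b)^N},\quad S=\frac{\omega_kb^k\rho_+^N}{4(\kappa b)^N},\quad T=\frac{h'(\rho_+)}{4\pi c},\quad Q=\frac{\omega_kq}{4\pi},\quad U=\frac1c\int_{\rho_+}^\infty E\,d\rho .
$$

The condition $h(\rho_+)=0$ determines $\mu_\infty(\rho_+,q)$. From (10), (11) and $d\varepsilon=4E\,dD$ we get

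$$
\frac{\partial\mu_\infty}{\partial\rho_+}=\rho_+^{N-1}h'(\rho_+),\qquad \frac{\partial\mu_\infty}{\partial q}=\frac{4(\kappa b)^N}{Nb^k}\int_{\rho_+}^\infty E\,d\rho .
$$

These two relations are the first law $dM=T\,dS+U\,dQ$, for an arbitrary $\mathcal L$.

## V. Perturbation equations

A *growing mode* is a linearized solution proportional to $e^{\nu\tau}$, with $\mathrm{Re}\,\nu>0$, that is not pure gauge. We require it to be smooth on the future horizon, to have finite norm and energy, and to carry no flux through infinity. For $\Lambda<0$ the last requirement is a reflecting boundary condition. In the scalar-type sector we take it to be the natural boundary condition of the energy (30). A black hole is *stable* if it has no growing mode.

We expand in tensor, vector and scalar harmonics on $S^k$.

### Spherical perturbations

Here $\alpha$ and $\Lambda$ are unrestricted. For any spherically symmetric metric $g_{ab}dx^adx^b+\varrho^2d\Omega_k^2$ with a radial electric field, the angular Ricci equation and the dilaton equation read

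$$
\nabla^2\ln\varrho=\frac{k-1}{\varrho^2}-\frac{V+e^{4\alpha\Phi/k}\varepsilon}k,\qquad \nabla^2\Phi=\frac k8V'+\frac\alpha2e^{4\alpha\Phi/k}\varepsilon. \tag{15}
$$

Both $\Lambda$ and the electromagnetic field drop out of the combination $\chi=2\ln(\varrho/b)+4\Phi/(\alpha k)$:

$$
\nabla^2\chi=\frac{2(k-1)}{\varrho^2}\,(1-e^\chi).
$$

The solutions (8) have $\chi=0$. Therefore $\psi=\delta\chi$ is gauge invariant and satisfies

$$
\nabla^2\psi+\frac{2(k-1)}{r^2R^2}\,\psi=0. \tag{16}
$$

Every solution of (16) comes from a full linearized solution, namely

$$
\delta\varrho=0,\qquad \delta F=0,\qquad \delta\Phi=\tfrac14\alpha k\psi,\qquad \delta g_{ab}=-\alpha^2\psi\,g_{ab}.
$$

Indeed, Gauss's law, the trace-free $ab$ equation and the first of (15) hold identically by (3) and (8). The second of (15) then reduces to (16), and the remaining Einstein equation follows from the Bianchi identity.

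For $\alpha<1$, a spherical perturbation with $\psi=0$ preserves the Einstein metric $\Sigma$. By Birkhoff's theorem for (7), it can only shift $m$ and $q$.

### Tensor-type perturbations

From now on $0<\alpha<1$, $\Lambda\le0$ and $\ell\geq1$, unless stated otherwise. The scalar harmonics $\mathbb S$ on $S^k$ have, with respect to $\Sigma$, the eigenvalue

$$
K=\kappa^2\ell(\ell+k-1)>N,\qquad\text{and we put}\qquad J=(N-1)(K-N)>0 .
$$

Let $\mathbb T_{ij}$ be a transverse trace-free tensor on $S^k\times S^d$ with Lichnerowicz eigenvalue $\lambda_L$. The perturbation $\delta\hat g_{ij}=\rho^2\psi\mathbb T_{ij}$ decouples and leaves $T^i{}_j$ unchanged. By Eq. (3.2) of [11] it obeys

$$
\hat\nabla^2\psi-\frac{\lambda_L-2(N-1)}{\rho^2}\,\psi=0, \tag{17}
$$

where $\hat\nabla^2$ is the wave operator of (9). Equation (16) is the case $\lambda_L=0$.

Two further families occur. The tensor harmonics of $S^k$ have $\lambda_L=K+2(N-1)$. In addition, with $\hat D$ the connection of $\Sigma$ and $\Sigma^{(d)}$ its $S^d$ block, the tensor

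$$
\mathbb T_{ij}=\hat D_i\hat D_j\mathbb S+(K-N+1)\mathbb S\,\Sigma_{ij}-\frac Jd\,\mathbb S\,\Sigma^{(d)}_{ij} \tag{18}
$$

is transverse and trace-free, with $\lambda_L=K$. It vanishes for $\ell=1$, and for $\ell\geq2$ we have $K>2(N-1)$. In both families the mass term in (17) is positive, so there is no growing mode.

The tensor (18) accounts for the dilaton. A scalar harmonic perturbation of $(g,\Phi)$ has three angular structures, $\mathbb S\Sigma$, $\hat D\hat D\mathbb S$ and $\mathbb S\Sigma^{(d)}$. Since $J\ne0$, the last is a combination of the first two and (18). What remains is an ordinary scalar-type perturbation of (9).

### Vector-type perturbations

Let $\mathbb V$ be a normalized transverse vector harmonic. In the Regge–Wheeler gauge we replace $dy^i$ by $dy^i+\mathbb V^iB_a\,dx^a$ in (9) and put $\delta A_i=\mathcal A\,\mathbb V_i$. Let $\mathcal F=*dB$ on the $(\tau,\rho)$ plane, and let $m_V=\kappa^2(\ell-1)(\ell+k)\ge0$. The quadratic Lagrangian is

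$$
\tfrac12\rho^{N+2}\mathcal F^2-\tfrac12m_V\rho^NB_aB^a-\frac{2D}E\rho^{N-2}\left[(\nabla\mathcal A)^2+\frac{m_V+2N-2}{\rho^2}\mathcal A^2\right]\pm4\rho^ND\,\mathcal A\mathcal F ,
$$

where the sign depends on the orientation.

Since $\rho^ND$ is constant, the last term is a constant multiple of $\mathcal A\,dB$ and does not contribute to the energy. The other terms are those of a Proca field (a Maxwell field if $\ell=1$) and a massive scalar, with positive weights. The conserved energy is therefore positive except on pure gauge modes, and there is no growing mode.

### Scalar-type perturbations

We follow the covariant method of [17], with a master variable of Moncrief type [18]. Indices $a,b$ and the derivative $\nabla$ now refer to the $(\tau,\rho)$ part of (9). Let $v_a=\nabla_a\ln\rho$, so that $\rho^2v^2=h$ and $\nabla_av_b=p\,\hat g_{ab}/2\rho^2-v_av_b$. We abbreviate

$$
\operatorname{div}X=\rho^{2-N}\nabla^a(\rho^NX_a),\qquad \langle X\rangle=\rho^2v^aX_a,\qquad H=K+\tfrac N2(p-2h).
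$$

By (12),

$$
\dot H+(N-1)H=J+\tfrac N2\sigma. \tag{19}
$$

Since $H(\rho_+)>0$, it follows that $H>0$ throughout the exterior.

The trace-free Hessian of $\mathbb S$ on $S^k\times S^d$ is nonzero even for $\ell=1$. We can thus choose the gauge

$$
\delta\hat g_{ab}=u_{ab}\mathbb S,\qquad \delta\hat g_{ai}=0,\qquad \delta\hat g_{ij}=2\rho^2s\,\mathbb S\,\Sigma_{ij}.
$$

The equation $d\mathcal D=0$ is solved by

$$
\mathcal D\propto(1+\varphi\mathbb S)\,\mathrm{vol}_\Sigma-K^{-1}d\varphi\wedge\iota_{\hat D\mathbb S}\mathrm{vol}_\Sigma .
$$

Then $\delta\ln D=(\varphi-Ns)\mathbb S$ and $\delta\Pi_{ai}=-\rho^2K^{-1}\nabla_a\varphi\,\hat D_i\mathbb S$.

With $u=u^a{}_a$, the trace-free $ij$ equation, the $ai$ equation and $dF=0$ give, respectively,

$$
u=-2(N-2)s, \tag{20}
$$

$$
\tfrac12\rho^{2-N}\nabla^b(\rho^{N-2}u_{ab})-\tfrac12\rho\nabla_a(u/\rho)-(N-1)\nabla_as=-\frac\sigma{2K}\nabla_a\varphi, \tag{21}
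$$

$$
\sigma^{-1}\operatorname{div}(\sigma\nabla\varphi)=K\left[w(\varphi-Ns)+\tfrac12u\right]. \tag{22}
$$

The $ab$ equation is

$$
G^0_{ab}+\frac K{\rho^2}\left[\tfrac12(u_{ab}-u\hat g_{ab})-(N-1)s\,\hat g_{ab}\right]\mathbb S=-\left(\Lambda+\tfrac12\varepsilon\right)\hat g_{ab}, \tag{23}
$$

where

$$
G^0_{ab}=-\frac N{\tilde\rho}\left(\nabla_a\nabla_b\tilde\rho-\hat g_{ab}\nabla^2\tilde\rho\right)+\frac{N(N-1)}{2\tilde\rho^2}\left[(\nabla\tilde\rho)^2-1\right]\hat g_{ab}.
$$

Both $G^0_{ab}$ and the right hand side of (23) are evaluated on the perturbed fields, with $\tilde\rho=\rho(1+s\mathbb S)$.

Define

$$
\theta_a=\nabla_as-\tfrac12u_{ab}v^b,\qquad \zeta=Hs-N\langle\theta\rangle .
$$

We insert (23) into the identity

$$
N\nabla_a\left[\tilde\rho^{N-1}\big(1-(\nabla\tilde\rho)^2\big)\right]=2\tilde\rho^N\left(G^0_{ab}-G^{0\,c}{}_c\,\hat g_{ab}\right)\nabla^b\tilde\rho
$$

and subtract the background equation (10) evaluated at $\tilde\rho$. To first order, $N[h(\tilde\rho)-(\nabla\tilde\rho)^2]=2(\zeta-Ks)\mathbb S$. We obtain

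$$
K\theta_a=\nabla_a\zeta+\left[(N-1)\zeta-\tfrac12\sigma\varphi\right]v_a . \tag{24}
$$

Next, we take the trace of (23) times $\rho^2/N$, and the contraction of (21) with $\rho^2v^a$. Using (20), these are

$$
-\operatorname{div}\nabla s+2\langle\nabla s\rangle+2\operatorname{div}\theta+(2N-2-K-\sigma)s+\frac{\sigma\varphi}N=0,
$$

$$
\operatorname{div}\nabla s-2\langle\nabla s\rangle-\operatorname{div}\theta+\langle\theta\rangle+\frac{N-2}N(H-K)s+\frac\sigma{2K}\langle\nabla\varphi\rangle=0 .
$$

By (19) their sum is

$$
\operatorname{div}\theta+\langle\theta\rangle-\Big(H+\frac{2\dot H}N\Big)s+\frac{\sigma\varphi}N+\frac\sigma{2K}\langle\nabla\varphi\rangle=0. \tag{25}
$$

We now introduce the master variables

$$
z_1=\zeta/H,\qquad z_2=\varphi-Nz_1,\qquad \Xi=Jz_1-\tfrac12\sigma z_2,
$$

$$
y_1=\nabla z_1+v\,\Xi/H,\qquad y_2=\nabla z_2-Nv\,\Xi/H .
$$

Equation (24) and the definition of $\zeta$ give

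$$
\theta=Hy_1/K,\qquad s=z_1+N\langle y_1\rangle/K,\qquad \nabla\varphi=y_2+Ny_1. \tag{26}
$$

Substituting these into (25) and (22), and using (12) and (19), we find

$$
\operatorname{div}y_1=\frac1H\big\langle Jy_1-\tfrac12\sigma y_2\big\rangle+\frac KN\Big[\frac{2\Xi}H-(N-2)z_1\Big], \tag{27}
$$

$$
\sigma^{-1}\operatorname{div}(\sigma y_2)+N\operatorname{div}y_1=K\left[wz_2-(N-2)z_1\right]. \tag{28}
$$

This system is equivalent to the Euler–Lagrange equations of

$$
\rho^N\left(NJ\,y_1^2+\tfrac12\sigma y_2^2\right)+K\rho^{N-2}\left[\tfrac12\sigma wz_2^2+\frac{2\Xi^2}H-(N-2)Jz_1^2\right].
$$

A mode therefore satisfies $\nu^2\|z\|^2+\mathcal I[z]=0$, where

$$
\|z\|^2=\int_{\rho_+}^\infty\frac{\rho^N}h\left(NJ|z_1|^2+\tfrac12\sigma|z_2|^2\right)d\rho, \tag{29}
$$

$$
\mathcal I=\int_{\rho_+}^\infty\rho^{N-2}\left\{h\left(NJ|y_1|^2+\tfrac12\sigma|y_2|^2\right)+K\left[\tfrac12\sigma w|z_2|^2+\frac{2|\Xi|^2}H-(N-2)J|z_1|^2\right]\right\}d\rho. \tag{30}
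$$

In (30) and below, $y_1=\dot z_1+\Xi/H$ and $y_2=\dot z_2-N\Xi/H$. By (20) and (26), the perturbation vanishes if $z=0$. Thus $\mathcal I\ge0$ excludes growing modes.

**The converse.** Suppose $\mathcal I<0$ on some test function. The associated self-adjoint operator is bounded below, and its negative spectrum is discrete. This is because its potential vanishes at the horizon and, for $\Lambda=0$, at infinity, while for $\Lambda<0$ infinity lies at finite tortoise distance. Hence (27) and (28) have a solution with $\nu>0$.

Equations (20) and (26) then determine $s$, $\varphi$ and $u_{ab}$. We must check that all the Einstein equations hold. Let $\mathcal E_{ab}\mathbb S$, $\mathcal E_a\hat D_i\mathbb S$ and $\mathcal E_L\rho^2\mathbb S\Sigma_{ij}$ be their residuals. The electromagnetic equations hold, so the Bianchi identities give

$$
\operatorname{div}\mathcal E+\rho^2\mathcal E_L=0,\qquad \rho^{2-N}\nabla^b(\rho^N\mathcal E_{ab})=K\mathcal E_a+N\rho^2v_a\mathcal E_L ,
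$$

where $\operatorname{div}\mathcal E$ is the divergence of $\mathcal E_a$.

Equation (24) states that $\mathcal E_{ab}=\Theta v_av_b$ for some function $\Theta$. The second identity then makes $\mathcal E_a$ parallel to $v_a$, and (25) gives $\mathcal E_a=-\Theta v_a/N$. The two identities now reduce to $H\Theta=0$, so all residuals vanish.

Finally, in ingoing coordinates $z_1$ and $z_2$ are smooth at the horizon. So are $s$, $\varphi$, $hu_{\rho\rho}$ and the other components of $u_{ab}$. The $\rho$ component of (21) expresses $(\nu+h'/2)u_{\rho\rho}$ through these quantities, so $u_{\rho\rho}$ is smooth too. The solution is a growing mode.

## VI. Stability of dilaton black holes

### Non-spherical modes: proof of (A)

It remains to show that (14) implies $\mathcal I\ge0$. The obstacle is the last term of (30), which vanishes only for $N=2$. We use the $S$-deformation method [11,19] with

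$$
S_1=\frac{NKh}{2H_1},\qquad S_2=\frac{Kh}{H_2},\qquad H_1=H+\tfrac12N^2h,\qquad H_2=H+Nh .
$$

These functions vanish at the horizon and satisfy $K-NS_i=KH/H_i$, so that $0\le S_i\le K/N$.

We add to the integrand of (30) the total derivative

$$
\frac d{d\rho}\left[\rho^{N-1}\left(NJS_1|z_1|^2+\tfrac12\sigma S_2|z_2|^2\right)\right].
$$

The norm (29) is finite and $h=O(\rho^2)$, so the boundary terms vanish along suitable sequences of endpoints. Put $Jz_1=H_1P_1$ and $\frac12\sigma z_2=H_2P_2$. Completing the squares gives

$$
\mathcal I=\int\rho^{N-2}\left\{hNJ\Big|y_1+\frac{S_1z_1}h\Big|^2+\frac{h\sigma}2\Big|y_2+\frac{S_2z_2}h\Big|^2+K\mathcal Q\right\}d\rho, \tag{31}
$$

$$
\mathcal Q=C_1|P_1|^2+C_2|P_2|^2-2(H_1+H_2)\,\mathrm{Re}\,\bar P_1P_2,
$$

where

$$
C_1=2H_1+\frac1J\left\{\frac{N^2}2\Big[(h+p)H_1-h\dot H_1-\tfrac12NKh\Big]-(N-2)HH_1\right\},
$$

$$
C_2=2H_2+\frac2\sigma\left[(h+p)H_2-h\dot H_2-Kh+wHH_2\right].
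$$

Now $H_2=K+\frac12Np$ and $H_1=H_2+\frac12N(N-2)h$. We eliminate $\dot p$ with (12), and then use (11) and (13). This yields two identities:

$$
\begin{aligned}
J\left[C_1-\frac{N(H_1+H_2)}{2(N-1)}\right]&=NH_1\big[p-(N-2)(1-h)\big]+\tfrac14N^3h\big[N(1-h)-\sigma\big]\\
&=NH_1\Delta_0+\tfrac14N^4h\Delta+N^2\lambda\rho^2\big(H+\tfrac14N^2h\big),
\end{aligned} \tag{32}
$$

$$
\begin{aligned}
\frac\sigma2\left[C_2-\frac{2(N-1)(H_1+H_2)}N\right]&=H_1\Big[p-\frac{N-2}N\sigma\Big]+(N-1)h\big[N(1-h)-\sigma\big]+wHH_2\\
&=H_1\big[\Delta_0+(N-2)\Delta\big]+N(N-1)h\Delta+\lambda\rho^2(2H+Nh)+wHH_2 .
\end{aligned} \tag{33}
$$

Under (14), every term in the last lines of (32) and (33) is non-negative. Therefore

$$
\mathcal Q\ge\frac{N(H_1+H_2)}{2(N-1)}\left|P_1-\frac{2(N-1)}NP_2\right|^2\ge0 .
$$

Thus $\mathcal I\ge0$ for every $\ell\ge1$. Together with section V, this proves (A).

### Optimality of the bound: proof of (B)

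Fix $\sigma_+=\sigma(\rho_+)$ with $N<\sigma_+<N(N-1)$. Let $\rho_+\to0$, adjusting $q$ to keep $\sigma_+$ fixed. The ratio of the two sides of (1) then tends to $\sigma_+/N$, which we may take arbitrarily close to one.

In this limit $W\to\infty$. By (5), $w\to0$ and $\rho^2\varepsilon/\sigma\to1$, uniformly on compact sets of $\rho/\rho_+$. In units $\rho_+=1$, the background converges smoothly on these sets to

$$
\sigma=\sigma_+\rho^{2-N},\qquad h=1-\frac\sigma N-\frac{\mu_*}{\rho^{N-1}},\qquad \mu_*=1-\frac{\sigma_+}N<0 . \tag{34}
$$

This is the geometry of a cloud of strings [20]. Since $p(1)=N-1-\sigma_+/N>0$, the outer horizon is non-degenerate.

On (34), with $w=0$, take $z_2$ of compact support and $z_1=(N-1)\sigma z_2/(NJ)$. Then $\Xi=(N-2)\sigma z_2/2N$. As $K\to\infty$ we have $H/K\to1$ and $J/K\to N-1$, so that

$$
\mathcal I\longrightarrow\frac{\sigma_+}2\int_1^\infty\left[h\dot z_2^2-\frac{N-2}N\sigma z_2^2\right]d\rho .
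$$

For $z_2=1/\rho$, an integration by parts evaluates the right hand side as

$$
\frac{\sigma_+}2\int_1^\infty\Big[p-\frac{N-2}N\sigma\Big]\frac{d\rho}{\rho^2}=\frac{(N-1)\sigma_+\mu_*}{2N}<0 .
$$

The value stays negative if we cut $z_2$ off at large $\rho$, and logarithmically at the simple zero of $h$.

We fix such a test function, and then an $\ell$ large enough that $\mathcal I<0$ on (34). By continuity, $\mathcal I<0$ for the ENd black holes with sufficiently small $\rho_+$. These have a growing mode with this $\ell$, which proves (B).

The borderline case $\mu_*=0$ explains our choice of $S_1$ and $S_2$. There the limiting equations have, for every $K$, the static solution

$$
s=\rho^{1-N},\qquad u_{ab}=-(N-2)s\,\hat g_{ab},\qquad \varphi=K/\rho .
$$

We chose $S_1$ and $S_2$ so that both squares in (31) vanish on it.

### Spherical modes: proof of (C) and (D)

The energy associated with (16) is

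$$
\mathcal I_0=\int_{\rho_+}^\infty\rho^{N-2}\left[h|\dot\psi|^2-2(N-1)|\psi|^2\right]d\rho .
$$

As before, a growing mode exists if and only if $\mathcal I_0$ takes negative values. The inequality $N\ge9$ is the same as $\alpha^2\ge(11-n)/9$.

Let $j\geq1$ be a constant. A normalizable mode decays exponentially if $\Lambda=0$, and as $\rho^{-N-1}$ if $\Lambda<0$. We may therefore add the derivative of $j\rho^{N-1}h|\psi|^2$ to the integrand. Using (10), we get

$$
\mathcal I_0=\int\rho^{N-2}\left[h|\dot\psi+j\psi|^2+\mathcal V_j|\psi|^2\right]d\rho,
$$

$$
\mathcal V_j=j(N-1-j)-2(N-1)+j(N+1-j)\lambda\rho^2+j\big[(j-1)x+\Delta_0\big].
$$

Under (14) the last bracket is non-negative. Two choices of $j$ give stability:

- For $N\geq9$, the choice $j=(N-1)/2$ gives $\mathcal V_j\ge(N-1)(N-9)/4\ge0$.
- For any $N$, the choice $j=2$ gives $\mathcal V_j\ge2(N-1)\lambda\rho^2-4$. Black holes obeying (1) are therefore stable whenever $\lambda\rho_+^2\ge2/(N-1)$.

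Now let $N<9$, and do not assume (1). We argue as in [14]. Since $\mu$ is increasing and $\mu(\rho_+)>0$, we have $h<1+\lambda\rho^2$ outside the horizon. Take $\psi=\rho^{-(N-1)/2}\vartheta(\ln\rho)$, supported where $\lambda\rho^2\le\epsilon$. Then

$$
\mathcal I_0\le\int\left\{(1+\epsilon)\Big[\vartheta'^2+\tfrac14(N-1)^2\vartheta^2\Big]-2(N-1)\vartheta^2\right\}d\ln\rho .
$$

This is negative for small $\epsilon$ and slowly varying $\vartheta$, because $(N-1)^2/4<2(N-1)$.

For $\Lambda=0$ there are infinitely many such functions with disjoint supports, and hence infinitely many growing modes. For $\Lambda<0$ there is room for one of them as soon as $\lambda\rho_+^2$ is below a constant that depends only on $N$. This proves (C).

Finally, let $\alpha>1$ or $\Lambda>0$. The metric function of [5] then tends to $-\infty$ at large $r$, so there is no static asymptotic region. On a static region between two simple zeros $r_1<r_2$ of $f$, the energy of (16) is

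$$
\int_{r_1}^{r_2}(rR)^k\left[f\psi'^2-\frac{2(k-1)}{r^2R^2}\psi^2\right]d r .
$$

It is negative for $\psi=1$, and remains so after logarithmic cutoffs at both ends. The potential decays exponentially in the tortoise coordinate, so there is a bound state. It gives a growing mode that is regular on both future horizons. This proves (D).

## VII. Conclusion and discussion

We derived the linearized equations of the ENd black holes for all multipoles and all $n\geq4$, and found two distinct instabilities.

The first is a spherical dilaton mode. At $\Lambda=0$ it is present for every black hole with $\alpha^2<(11-n)/9$, whatever its mass, its charge and the value of $\beta$. The second is a non-spherical mode of the electric flux and the metric. It occurs for small black holes with two horizons in the strongly nonlinear regime, and its onset shows that the bound (1) is optimal.

For $0<\alpha<1$ and $\Lambda\leq0$, black holes that obey (1) and have $\alpha^2\ge(11-n)/9$ are stable against all modes. In particular, for $\Lambda=0$, **a black hole with a single non-degenerate horizon is stable if and only if $\alpha^2\ge(11-n)/9$**. The critical values of $\alpha^2$ are $7/9$ in four dimensions and $2/3$ in five. For $n\ge11$ there is no restriction on $\alpha\in(0,1)$.

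The stability proofs used the exponential Lagrangian only to pass from (1) to (14). They therefore apply to any Lagrangian in the class of section II, including the Born–Infeld and logarithmic ones, whenever (14) holds.

Some cases remain open. For a black hole with two horizons that violates (1), the signs of $\mathcal I$ and $\mathcal I_0$ decide stability, but we have determined them only in the regimes described above. For $\Lambda<0$ and $\alpha^2<(11-n)/9$, we have not located the radius at which the spherical instability ends. Our results concern growing modes, and we make no claim about decay or nonlinear stability.

## References

[1] K. C. K. Chan, J. H. Horne and R. B. Mann, Nucl. Phys. B **447**, 441 (1995).

[2] A. Sheykhi and N. Riazi, arXiv:hep-th/0610085.

[3] S. H. Hendi, JHEP **03**, 065 (2012).

[4] A. Sheykhi and S. Hajkhalili, arXiv:1504.04009.

[5] A. Sheykhi and A. Kazemi, arXiv:1506.01786.

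[6] Z. Dayyani, A. Sheykhi, M. H. Dehghani and S. Hajkhalili, arXiv:1709.06875.

[7] M. M. Stetsko, arXiv:2607.26535.

[8] C. Moreno and O. Sarbach, arXiv:gr-qc/0208090; K. Nomura, D. Yoshida and J. Soda, arXiv:2004.07560.

[9] R. Gannouji and Y. Rodríguez Baez, arXiv:2112.00109.

[10] S. S. Yazadjiev, arXiv:hep-th/0504152.

[11] H. Kodama and A. Ishibashi, arXiv:hep-th/0308128.

[12] A. Jansen, A. Rostworowski and M. Rutkowski, arXiv:1909.04049.

[13] A. Ishibashi and H. Kodama, arXiv:1103.6148.

[14] G. Gibbons and S. A. Hartnoll, arXiv:hep-th/0206202.

[15] R.-G. Cai and A. Wang, arXiv:hep-th/0406040.

[16] B. Goutéraux and E. Kiritsis, arXiv:1107.2116; B. Goutéraux, J. Smolic, M. Smolic, K. Skenderis and M. Taylor, arXiv:1110.2320.

[17] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979).

[18] V. Moncrief, Ann. Phys. (N.Y.) **88**, 323 (1974).

[19] A. Ishibashi and H. Kodama, arXiv:hep-th/0305185.

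[20] P. S. Letelier, Phys. Rev. D **20**, 1294 (1979).
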